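\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{\bf Examples}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ca}{Ca}
\DeclareMathOperator{\LD}{LD}
\numberwithin{equation}{section}

\begin{document}

\title{The set of distances in arithmetical congruence monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For integers $0 < a \le b$ with $a^2 \equiv a \bmod b$, the arithmetical congruence monoid $M_{a,b}$ consists of $1$ and the positive integers congruent to $a$ modulo $b$. It is called global if $\gcd (a,b)$ has at least two prime divisors. We prove that the set of distances and the set of catenary degrees of every global monoid $M_{a,b}$ are intervals. We determine both sets whenever $a$ divides $b$, and in further families. As a consequence, we disprove a conjecture of Chapman, Liu, Ma, and Zhang on the length density.
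\end{abstract}

\maketitle

\section{Introduction and Main Result} \label{1}

Let $a, b \in \N$ with $a \le b$ and $a^2 \equiv a \bmod b$. Then
\[
H = M_{a,b} = (a + b\N_0) \cup \{1\}
\]
is closed under multiplication, and it is called an arithmetical congruence monoid. Hilbert's monoid $M_{1,4}$ is the best known example. Each element of $H$ is a product of atoms (irreducible elements), usually in more than one way. We refer to \cite{BCCM} and to the survey \cite{BC} for the factorization theory of these monoids.

For $x \in H$, let $\mathsf L (x)$ be the set of all $k$ such that $x$ is a product of $k$ atoms. The set of distances $\Delta (H)$ collects the differences of consecutive elements of all the sets $\mathsf L (x)$. The catenary degree $\mathsf c (x)$ is the least $N$ such that any two factorizations of $x$ can be transformed into each other by repeatedly exchanging at most $N$ atoms for at most $N$ others. We write $\Ca (H)$ for the set of all positive catenary degrees and $\mathsf c (H)$ for its supremum.

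What is known about these invariants depends on $d = \gcd (a,b)$. If $d=1$, then $H$ is a Krull monoid with infinitely many prime divisors in each class, and $\Delta (H)$ and $\Ca (H)$ are intervals (\cite{GY, GZ19}). If $d>1$, then $H$ is called singular. A singular monoid is called local if $d$ is a prime power, and global otherwise. In 2008, Baginski, Chapman, and Schaeffer \cite{BCS} determined $\Delta (H)$ in the local case. In the global case they obtained bounds, and conditions (such as $a=b$) which force $\Delta (H) = \{1\}$. Chapman, Liu, Ma, and Zhang \cite{CLMZ} computed $\mathsf c (H)$ in the local case. They record the set of distances of global monoids as an open question, and the catenary degree of global monoids is left conjectural there.

Our main result concerns the global case. We set $f = b/d$, and for a positive divisor $x$ of a power of $d$ we denote by $\mathsf h (x)$ the least $t \in \N_0$ with $x \mid d^t$. Letting $x$ and $y$ run through such divisors, we define
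\begin{itemize}
\item $\zeta$ as the minimum of $\mathsf h (x)$ over all $x \in H \setminus \{1\}$,
\item $\mu$ as the minimum of $\mathsf h (x) + \mathsf h (y)$ over all distinct coprime $x, y$ with $x \equiv y \bmod f$ such that $d$ divides neither $x$ nor $y$,
\item $\nu$ as the minimum of $\mathsf h (x) + \mathsf h (y)$ over those pairs in the definition of $\mu$ for which $x \ne 1$ and $y = p^k$, where $k \in \N_0$ and $p$ is a prime dividing $d$ but not $x$.
\end{itemize}

\begin{theorem} \label{1.1}
Let $H = M_{a,b}$ be a global arithmetical congruence monoid. Then $\mathsf c (H)$ is finite, and there is a $\delta \in \N$ such that
\[
\Delta (H) = [1, \delta] \quad \text{and} \quad \Ca (H) = [2, \mathsf c (H)] \,.
\]
\begin{enumerate}
\item Suppose that $a \mid b$. Write $a = r^e$ with $r, e \in \N$, $r \equiv 1 \bmod f$, and $e$ maximal. Let $\theta \in \N$ be minimal such that $r^{\theta}$ has a divisor $y>1$ with $y \equiv 1 \bmod f$ and $r \nmid y$. Then
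\[
\delta = \mathsf c (H) - 2 = \max \Big\{ 1, \Big\lceil \frac{\theta - e+1}{2e-1} \Big\rceil \Big\} \,.
\]

\item Suppose that $a \nmid b$. Then
\[
\min \{\mu, \zeta - 1\} \le \delta \le \mathsf c (H) - 2 \le \nu \,.
\]
In particular, if $d$ is a product of two or three distinct primes and $\mu < \zeta$, then $\delta = \mathsf c (H)-2 = \mu$.
\end{enumerate}
\end{theorem}

Together with the results quoted above, this shows that no arithmetical congruence monoid has a gap in its set of distances. Every interval $[1, \delta]$ occurs in the global case (Examples \ref{3.5}.2). The bounds in Statement 2 also coincide in the family of Examples \ref{3.5}.3. If $a \nmid b$ and the two bounds differ, then we do not obtain a formula for the endpoint $\delta$, and Examples \ref{3.5}.4 shows that $\delta$ may then be far above the lower bound.

The length density $\LD (H)$, introduced in \cite{COP}, is the infimum of $(|L|-1)/(\max L - \min L)$ over all sets of lengths $L$ with $|L| \ge 2$. It is at least $1/\max \Delta (H)$, and it is conjectured in \cite[Section 4]{CLMZ} that equality holds for all global monoids $M_{a,b}$. This turns out to be false.

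\begin{corollary} \label{1.2}
Let $H$ and $e$ be as in Theorem \ref{1.1}.1. If $e=1$, then $\LD (H) = 1/\max \Delta (H)$. If $e \ge 2$, then $\LD (H) \ge (e-1)/(2e-1) \ge 1/3$. In particular, $H = M_{196,2548}$ satisfies $\Delta (H) = [1,4]$ and $\LD (H) \ge 1/3$, and the product $\LD (H) \max \Delta (H)$ is unbounded on the class of global arithmetical congruence monoids.
\end{corollary}

Both interval statements are proved by a descent, in each step of which the invariant in question drops by at most one. This method is due to Geroldinger and Yuan \cite{GY}, who merge two prime divisors into one. Geroldinger and Zhong \cite[Lemma 3.1 and Proposition 3.2]{GZ16} combined it with a weighted norm and with the replacement of an atom of a primary component by its class, and we use variants of both devices. In a singular congruence monoid every non-unit has to keep the factor $d$, so we replace only one surplus prime divisor of $d$ at a time.

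In Section \ref{2} we describe a class of monoids which contains all singular $M_{a,b}$ and their analogues in number fields. In Section \ref{3} we prove the results for this class, and we close with examples.

\section{Background in congruence monoids} \label{2}

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[m,n] = \{k \in \Z \mid m \le k \le n\}$. If $L \subset \Z$ is finite, then $\Delta (L)$ is the set of differences of consecutive elements of $L$. We put $\max \emptyset = 0$.

Our terminology follows \cite{GHK}. Let $H$ be a submonoid of a free abelian monoid. Then $1$ is the only unit of $H$, and every $x \in H$ has a finite non-empty set $\mathsf Z (x)$ of factorizations. These are elements of the free abelian monoid on the atoms of $H$, and $\mathsf L (x) = \{ |z| \mid z \in \mathsf Z (x)\}$. The {\it distance} of two factorizations $z, z'$ with greatest common divisor $z_0$ is
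\[
\mathsf d (z,z') = \max \{ |z z_0^{-1}|, |z' z_0^{-1}| \} \,.
\]
An {\it $N$-chain} is a finite sequence in $\mathsf Z (x)$ whose consecutive members have distance at most $N$. Thus $\mathsf c (x)$ is the least $N \in \N_0$ such that any two factorizations of $x$ are joined by an $N$-chain. Distinct factorizations of $x$ have distance at least two, whence $\Ca (H) \subset \N_{\ge 2}$. If $H$ is not factorial, then (\cite[Theorem 1.6.3]{GHK})
\begin{equation} \label{basic}
2 + \sup \Delta (H) \le \mathsf c (H) \,.
\end{equation}
The following two observations are standard.

\begin{lemma} \label{2.1}
Let $H$ be as above and $N \in \N$.
\begin{enumerate}
\item If two factorizations of $x \in H$ have an atom $u$ in common and $\mathsf c (xu^{-1}) \le N$, then they are joined by an $N$-chain.
\item If $\min \mathsf L (x) \le N$ for all $x \in H$, then $\mathsf c (H) \le N+1$.
\end{enumerate}
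\end{lemma}

\begin{proof}
1. Multiply an $N$-chain in $\mathsf Z (xu^{-1})$ by $u$.

2. A factorization of length greater than $N$ can be shortened by exchanging $N+1$ of its atoms for at most $N$ atoms. Any two factorizations of length at most $N$ have distance at most $N$.
\end{proof}

Let $F$ be a free abelian monoid with basis $P$, let $G$ be an additive finite abelian group, and let $F \to G$, $x \mapsto [x]$, be a homomorphism. We call $[x]$ the class of $x$, and we suppose that every element of $G$ is the class of infinitely many primes $p \in P$. For $d \in F \setminus \{1\}$, we set
\[
H (F,G,d) = \{ x \in dF \mid [x] = 0 \} \cup \{1\} \,.
\]
Divisibility always refers to $F$, and quotients are formed in the quotient group of $F$. A product of $k$ non-units of $H (F,G,d)$ is divisible by $d^k$. Hence, for $x \in H (F,G,d)$ and $k \in \N_0$,
\begin{equation} \label{short}
d^{k+1} \nmid x \quad \text{implies that} \quad \max \mathsf L (x) \le k \,.
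\end{equation}

\begin{lemma} \label{2.2}
Let $M_{a,b}$ be singular, $d = \gcd (a,b)$, and $f = b/d$. Then $M_{a,b} = H (F,G,d)$, where $F$ is the monoid of positive integers coprime to $f$, $G = (\Z/f\Z)^{\times}$, and $[x] = x + f\Z$. Moreover, $d \in M_{a,b}$ if and only if $a \mid b$.
\end{lemma}

\begin{proof}
Since $f$ divides $(a/d)(a-1)$ and is coprime to $a/d$, we have $a \equiv 1 \bmod f$. Thus $d$ and $f$ are coprime, and $x \equiv a \bmod b$ holds if and only if $d \mid x$ and $x \equiv 1 \bmod f$. By Dirichlet's theorem, each class contains infinitely many primes. Finally, $a$ is the smallest non-unit of $M_{a,b}$, so that $d \in M_{a,b}$ if and only if $d=a$.
\end{proof}

Similarly, let $\mathcal O$ be the ring of integers of a number field, and let $\mathfrak d \ne \mathcal O$ and $\mathfrak f$ be coprime nonzero ideals. The nonzero ideals $x \mathcal O$ with $x \in \mathfrak d$ and $x \equiv 1 \bmod \mathfrak f$, together with $\mathcal O$, form a monoid $H (F,G, \mathfrak d)$, where $G$ is the ray class group modulo $\mathfrak f$. All propositions of the next section apply to these monoids as well.

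\section{Arithmetic of singular congruence monoids} \label{3}

Throughout this section, let $H = H (F,G,d)$. Let $P_0$ be the set of primes dividing $d$, let $P_1 = P \setminus P_0$, and let $F_0 \subset F$ be the submonoid generated by $P_0$. We denote the $p$-adic exponent by $\mathsf v_p$, and we define the norm of $x \in F$ by
\[
\| x \| = 2 \sum_{p \in P_0} \mathsf v_p (x) + \sum_{p \in P_1} \mathsf v_p (x) \,.
\]
So the elements of norm two are the primes in $P_0$ and the products of two primes in $P_1$.

\begin{lemma} \label{3.1}
Let $g \in F$ with $\|g\|=2$, and let $q \in P_1$ with $[q] = [g]$.
\begin{enumerate}
\item If $u$ is an atom of $H$ with $gd \mid u$, then $ug^{-1}q$ is an atom of $H$.
\item Let $k \ge 2$ and let $x_1, \ldots, x_k$ be non-units of $H$ whose product is divisible by $g$. Then there are distinct $i,j \in [1,k]$ such that $x_ix_jg^{-1}q$ is a non-unit of $H$.
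\item If $w$ is an atom of $H$ with $q \mid w$, then $wq^{-1}g \in H$ and $\mathsf L (wq^{-1}g) \subset \{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ is a non-unit of $H$ with $q \mid x$, then $xq^{-1}g$ is a non-unit of $H$, because $q \nmid d$.

1. Clearly, $ug^{-1}q$ is a non-unit of $H$. If it were a product of non-units $x_1$ and $x_2$, say with $q \mid x_1$, then $u = (x_1q^{-1}g)x_2$ would not be an atom.

2. It suffices to find distinct $i,j$ with $gd \mid x_ix_j$. If $g \in P_0$, then $gd \mid d^2 \mid x_1x_2$. Otherwise, $g$ is a product of two primes and hence divides some $x_ix_j$ with $i \ne j$, and $g$ is coprime to $d$.

3. If $wq^{-1}g$ were a product of $k \ge 3$ atoms, then $w$ would be a product of $k-1 \ge 2$ non-units by 2.
\end{proof}

\begin{proposition} \label{3.2}
Let $x \in H$ and $n \in \N$.
\begin{enumerate}
\item If $\max \Delta (\mathsf L (x)) \ge n+1$, then there is an $x' \in H$ with $\|x'\| < \|x\|$ and $\max \Delta (\mathsf L (x')) \ge n$.
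\item If $n \ge 2$ and $\mathsf c (x) \ge n+1$, then there is an $x' \in H$ with $\|x'\| < \|x\|$ and $\mathsf c (x') \ge n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the following assertion.

\smallskip
\noindent
{\bf A1.} If $p \in P_0$ and $z \in \mathsf Z (x)$ with $|z| < \max \mathsf L (x)$, then some atom of $z$ is divisible by $pd$.

\smallskip
\noindent
{\it Proof of {\bf A1}.} By \eqref{short} we have $\mathsf v_p (x) > |z| \mathsf v_p (d)$. Hence some atom $u$ of $z$ satisfies $\mathsf v_p (u) > \mathsf v_p (d)$, and then $pd \mid u$.

\smallskip
1. Let $k < l$ be consecutive elements of $\mathsf L (x)$ with $l-k \ge n+1$. We choose $p \in P_0$ and $q \in P_1$ with $[q]=[p]$. By {\bf A1}, there are atoms $u_1, \ldots, u_k$ with $x = u_1 \cdot \ldots \cdot u_k$ and $pd \mid u_1$. Then $x' = xp^{-1}q$ lies in $H$ and $\|x'\| = \|x\|-1$. Lemma \ref{3.1}.1 shows that $k \in \mathsf L (x')$, and Lemma \ref{3.1}.2 shows that $\max \mathsf L (x') \ge l-1 > k$.

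Let $m$ be the successor of $k$ in $\mathsf L (x')$. In a factorization of $x'$ of length $m$, we replace one atom $w$ with $q \mid w$ by $wq^{-1}p$. By Lemma \ref{3.1}.3, it follows that $m$ or $m+1$ lies in $\mathsf L (x)$. Since $m>k$, we obtain $m+1 \ge l$, and hence $m - k \ge n$.

\smallskip
2. Assume to the contrary that every element of $H$ of norm less than $\|x\|$ has catenary degree at most $n-1$. By Lemma \ref{2.1}.1, any two factorizations of $x$ with a common atom are joined by an $n$-chain. We choose factorizations
\[
z = u_1 \cdot \ldots \cdot u_k \quad \text{and} \quad z' = v_1 \cdot \ldots \cdot v_l \quad \text{of $x$, \ with $k \le l$,}
\]
which are not joined by an $n$-chain. Then $l \ge \mathsf d (z,z') \ge n+1 \ge 3$.

We may suppose that $gd \mid u_1$ for some $g \in F$ with $\|g\|=2$. Indeed, for $k<l$ this follows from {\bf A1}. If $k=l$, then $z$ and $z'$ may be interchanged, and it suffices to find a suitable atom in one of them. If there were none, then all their atoms would have the form $d$ or $dp$ with $p \in P_1$. Each $dp$ would occur $\mathsf v_p (x)$ times in both factorizations, and $k=l$ would give $z=z'$.

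We choose $q \in P_1$ with $[q]=[g]$ and $q \nmid x$, and we set $x' = xg^{-1}q \in H$. Then $\|x'\| < \|x\|$ and $\mathsf v_q (x')=1$. For each atom $w$ with $q \mid w$, we fix a factorization $\Phi (w)$ of $wq^{-1}g$. It has length at most two by Lemma \ref{3.1}.3. We put $\Phi (w) = w$ for all other atoms and extend $\Phi$ multiplicatively. Every factorization of $x'$ contains exactly one atom divisible by $q$, and it does so once. Therefore $\Phi$ maps $\mathsf Z (x')$ into $\mathsf Z (x)$, and
\[
\mathsf d \big( \Phi (z_1), \Phi (z_2) \big) \le \mathsf d (z_1, z_2) + 1 \quad \text{for all} \quad z_1, z_2 \in \mathsf Z (x') \,.
\]
Since $\mathsf c (x') \le n-1$, any two elements of $\Phi (\mathsf Z (x'))$ are joined by an $n$-chain.

By Lemma \ref{3.1}.1, we have $z = \Phi \big( (u_1g^{-1}q) u_2 \cdot \ldots \cdot u_k \big) \in \Phi (\mathsf Z (x'))$. By Lemma \ref{3.1}.2, we may suppose that $v_1v_2g^{-1}q \in H$. Then some factorization of $x'$ contains $v_3$, and so does its image under $\Phi$, because $q \nmid v_3$. This image is joined by $n$-chains to both $z$ and $z'$, a contradiction.
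\end{proof}

From now on we suppose that $|P_0| \ge 2$. We first treat the case $d \in H$. We write $d = r^e$, where $r \in F$, $[r]=0$, and $e \in \N$ is maximal, and we set
\[
R = \{ y \in F \mid [y] = 0 \ \text{and} \ r \nmid y \} \,.
\]
The non-units of $H$ are the elements $r^ty$ with $t \ge e$ and $y \in R$, and this representation is unique. If $t \ge 2e$, then $r^ty = d (r^{t-e}y)$ is not an atom. If $t \in [e, 2e-1]$, then $r^ty$ is an atom by \eqref{short}. Writing $t$ as a sum of $k$ integers from $[e,2e-1]$, we obtain
\begin{equation} \label{interval}
\emptyset \ne \Big[ \Big\lceil \frac{t}{2e-1} \Big\rceil , \Big\lfloor \frac{t}{e} \Big\rfloor \Big] \subset \mathsf L (r^ty) \subset \Big[1, \Big\lfloor \frac{t}{e} \Big\rfloor \Big] \quad \text{for all $t \ge e$ and $y \in R$}.
\end{equation}
Attaching $y, y' \in R$ to two different factors, we obtain in the same way that
\begin{equation} \label{two}
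k \in \mathsf L (r^tyy') \quad \text{whenever} \quad k \ge 2 \ \text{ and } \ ke \le t \le k(2e-1) \,.
\end{equation}
Let $\theta \in \N$ be minimal such that $r^{\theta}$ has a divisor in $R \setminus \{1\}$. It exists because $p^{|G|} \in R$ for every $p \in P_0$.

\begin{proposition} \label{3.3}
Suppose that $|P_0| \ge 2$ and $d \in H$. Then
\[
2 + \max \Delta (H) = \mathsf c (H) = \max \Big\{ 3, \Big\lceil \frac{\theta + 3e-1}{2e-1} \Big\rceil \Big\} \,.
\]
If $e=1$, then $\mathsf L (d^{\theta+2}) = \{2, \theta+2\}$.
\end{proposition}

\begin{proof}
We set $T = \theta+3e-1$ and $N = \max \{3, \lceil T/(2e-1) \rceil \}$, and we fix a divisor $y \in R \setminus \{1\}$ of $r^{\theta}$. In view of \eqref{basic}, it suffices to find a distance which is at least $N-2$ and to show that $\mathsf c (H) \le N$.

The minimality of $\theta$ implies that $y' = r^{\theta}y^{-1} \in R$. Since $r^T = r^{3e-1}yy'$, we have $2 \in \mathsf L (r^T)$ by \eqref{two}. Since $T \ge 3e$, we have $\max \mathsf L (r^T) \ge 3$. Consider a factorization of $r^T$ of length $k \ge 3$, and let $r^ty''$, with $y'' \in R$, be one of its atoms. Then $y''$ divides $r^{T-3e} = r^{\theta - 1}$, whence $y''=1$. Thus all $k$ atoms are powers of $r$ with exponent at most $2e-1$, and so $k \ge N$. Hence $\mathsf L (r^T)$ has a distance which is at least $N-2$. If $e=1$, then $N=T=\theta+2$, and we obtain $\mathsf L (r^T) = \{2, T\}$.

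The upper bound rests on the following assertion.

\smallskip
\noindent
{\bf A2.} If $x \in H$ and $d^3 \mid x$, then $\mathsf L (x) \cap [3,N] \ne \emptyset$.

\smallskip
\noindent
{\it Proof of {\bf A2}.} For $j \in \N_0$, let $y_j \in R \cap F_0$ be obtained from $y^j$ by removing the highest power of $r$ dividing it. Then $y_0=1$ and $y_{j+1} \mid y_jy \mid y_j r^{\theta}$.

The elements $y_j$ are pairwise distinct. Otherwise, $y^n = r^m$ for some coprime $m,n \in \N$, and $n \ge 2$ because $r \nmid y$. If $\alpha, \beta \in \Z$ satisfy $\alpha m + \beta n=1$, then $r_0 = y^{\alpha}r^{\beta}$ has class zero and $r_0^n = r$. Thus $r_0 \in F$ and $d = r_0^{ne}$, contradicting the maximality of $e$.

Let $t_j \in \Z$ be maximal such that $x y_j^{-1} r^{-t_j} \in F$. Then $t_0 \ge 3e$ and $t_{j+1} \ge t_j - \theta$. Only finitely many $y_j$ divide $x$, so that some $t_j$ is negative. Hence there is a $j$ with $t_j \ge 3e > t_{j+1}$, and then $t = t_j$ lies in $[3e, T]$. By the maximality of $t_j$, we have $x = r^t y_j y''$ with $y'' \in R$. The integer $k = \max \{3, \lceil t/(2e-1) \rceil \}$ lies in $[3,N]$ and satisfies $ke \le t \le k(2e-1)$. Thus $k \in \mathsf L (x)$ by \eqref{two}, and {\bf A2} is proved.

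\smallskip
Now we show by induction on $\|x\|$ that $\mathsf c (x) \le N$ for all $x \in H$. This is clear if $\max \mathsf L (x) \le 2$. Suppose that $\max \mathsf L (x) \ge 3$. By Lemma \ref{2.1}.1 and the induction hypothesis, two factorizations of $x$ with a common atom are joined by an $N$-chain. Let $u_1 \cdot \ldots \cdot u_k \in \mathsf Z (x)$ with $k \ge 3$. Since $u_1u_2d^{-1} \in H$, some factorization of $x$ contains both $u_3$ and the atom $d$. It follows that any two factorizations of length at least three are joined by an $N$-chain. By {\bf A2}, one of them has length at most $N$, and its distance from any factorization of length two is at most $N$.
\end{proof}

We define $\mathsf h \colon F_0 \to \N_0$ and $\zeta, \mu, \nu$ as in the Introduction, reading $[x]=[y]$ for $x \equiv y \bmod f$. The element $d^{|G|}$ and the pairs $(p^{|G|},1)$ with $p \in P_0$ show that the three minima exist. We have $1 \le \mu \le \nu$, and $\zeta = 1$ if and only if $d \in H$. The first part of the next proof works with the powers of $dq$, which serve the same purpose in the local case (\cite[Section 4]{CLMZ}).

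\begin{proposition} \label{3.4}
Suppose that $|P_0| \ge 2$.
\begin{enumerate}
\item If $d \notin H$ and $\kappa = \min \{\mu, \zeta-1\}$, then $\{2, \kappa+2\}$ is a set of lengths of $H$.
\item We have $\min \mathsf L (w) \le \nu+1$ for all $w \in H$, and $\mathsf c (H) \le \nu+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We choose $q \in P_1$ with $[q] = -[d]$ and consider the atom $u = dq$. Every atom in a factorization of $u^t$ has the form $xq^j$ with $x \in dF_0$. The factorization has length at most $t$, with equality if and only if $x=d$ for each of its atoms.

First we show that $\mathsf L (u^t) \ne \{t\}$ for $t = \zeta+1$ and for $t = \mu+2$. Let $x \in H \cap F_0$ be a non-unit with $\mathsf h (x) = \zeta$. Then $u^{\zeta+1}x^{-1} \in H$. The atoms in a factorization of $x$ lie in $F_0$, and they differ from $d$ because $d \notin H$. This settles the case $t = \zeta+1$. Next, let $(x,y)$ be a pair for which $\mu$ is attained. Then
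\[
u^{\mu+2} = \big( u^{\mathsf h (x)+1} x^{-1} y \big) \big( u^{\mathsf h (y)+1} y^{-1} x \big) \,,
\]
and both factors are non-units of $H$. The first factor is not divisible by $d^2$. For $x=1$ this holds because $d \nmid y$, and for $x \ne 1$ because $x \nmid d^{\mathsf h (x)-1}$ and $x$ is coprime to $y$. By symmetry, both factors are atoms, and $2 \in \mathsf L (u^{\mu+2})$.

Now let $t \in \N$ be minimal with $\mathsf L (u^t) \ne \{t\}$, so that $t \le \kappa+2$. Let
\[
u^t = w_1 \cdot \ldots \cdot w_k \,, \quad \text{where $2 \le k<t$ and the $w_i = x_iq^{j_i}$ are atoms with $x_i \in dF_0$} \,.
\]
There is an $i$ with $x_i \ne d$ and $j_i \le t-1$. Indeed, $x_i \ne d$ holds for some $i$, and if $j_i=t$, then every other atom lies in $F_0$ and has both properties. If $k \ge 3$, then $x_id^2 \mid d^t$ and hence $w_id \mid u^{t-1}$. Then $w_i$ occurs in a factorization of $u^{t-1}$, whose length is less than $t-1$, contradicting the minimality of $t$. Therefore $k=2$ and $\mathsf L (u^t) = \{2,t\}$.

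It remains to verify that $\kappa \le t-2$. We distinguish two cases.

\smallskip
\noindent
CASE 1: \, $j_1=0$ or $j_2=0$, say $j_1=0$.

Then $w_1 \in H \cap F_0$ and $w_1 \mid d^{t-1}$, whence $\zeta - 1 \le t-2$.

\smallskip
\noindent
CASE 2: \, $j_1 \ge 1$ and $j_2 \ge 1$.

There are coprime $x,y \in F_0$ with $w_1 = u^{j_1}x^{-1}y$ and $w_2 = u^{j_2}y^{-1}x$. We have $[x]=[y]$, and $x \ne y$ because $w_1, w_2$ are atoms and $j_1+j_2 = t \ge 3$. Since $d$ divides $w_1$ and $w_2$, we get $x \mid d^{j_1-1}$ and $y \mid d^{j_2-1}$. Thus $\mathsf h (x) + \mathsf h (y) \le t-2$. If $d$ divides neither $x$ nor $y$, then $\mu \le t-2$. If $d$ divides one of them, then the other one equals $1$, the first one lies in $H$, and $\zeta \le t-2$.

\medskip
2. Let $(x,y)$ be a pair for which $\nu$ is attained, say $y = p^k$ with $p \in P_0$ and $p \nmid x$, and set $\xi = xy^{-1}$. We choose a prime $p'$ dividing $x$ and define the homomorphism
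\[
\ell = \mathsf v_{p'}(x) \, \mathsf v_p + k \, \mathsf v_{p'}
\]
from the quotient group of $F$ to $\Z$. Then $\ell (\xi)=0$, and $\ell$ is positive on all non-units of $H$.

Let $w \in H$. Among all decompositions $w = w_1w'$ with $w_1, w' \in H$ and $yd \nmid w_1$, we choose one with $\ell (w_1)$ maximal (note that $w_1=1$ is allowed). By \eqref{short}, we have $\max \mathsf L (w_1) \le \mathsf h (y)$. If $w'=1$ or $w'$ is an atom, we are done. Otherwise, we write $w' = uw_2$ with non-units $u, w_2 \in H$ and $\ell (u)$ minimal. In any decomposition attaining this minimum, the first factor is an atom.

Since $x \ne 1$, there is a largest $n \in \N_0$ such that $w_1u\xi^n$ and $w_2\xi^{-n}$ both lie in $dF$. These two elements are non-units of $H$ with product $w$. We have $\ell (w_1u\xi^n) > \ell (w_1)$, so the choice of $w_1$ implies that $yd \mid w_1u\xi^n$. Thus $w_1u\xi^{n+1} \in dF$, and the maximality of $n$ gives $xd \nmid w_2\xi^{-n}$. Hence $\max \mathsf L (w_2\xi^{-n}) \le \mathsf h (x)$, and it suffices to show that $\min \mathsf L (w_1u\xi^n) \le \mathsf h (y)+1$.

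\smallskip
\noindent
CASE 1: \, $u\xi^n \in dF$.

Since $w' = (u\xi^n)(w_2\xi^{-n})$ and $\ell (u\xi^n) = \ell (u)$, the element $u\xi^n$ is an atom. The claim follows from $\max \mathsf L (w_1) \le \mathsf h (y)$.

\smallskip
\noindent
CASE 2: \, $u\xi^n \notin dF$.

No prime other than $p$ has negative exponent in $\xi$, so that $\mathsf v_p (u\xi^n) < \mathsf v_p (d)$. Moreover, $\mathsf v_p (w_1) < \mathsf v_p (yd)$. This is clear for $w_1=1$, and otherwise it follows from $d \mid w_1$ and $p^kd \nmid w_1$. Therefore $yd^2 \nmid w_1u\xi^n$, and \eqref{short} yields $\max \mathsf L (w_1u\xi^n) \le \mathsf h (y)+1$.

\smallskip
The bound for $\mathsf c (H)$ now follows from Lemma \ref{2.1}.2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1} and of Corollary \ref{1.2}]
By Lemma \ref{2.2}, we have $H = H (F,G,d)$ with $|P_0| \ge 2$, and $a \mid b$ holds if and only if $d \in H$, in which case $d=a$. The proof has three steps.

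\medskip
\noindent
{\bf 1. The maxima.} We set $\delta = \sup \Delta (H)$. If $a \mid b$, then Proposition \ref{3.3} gives the formula in Theorem \ref{1.1}.1. If $a \nmid b$, then Proposition \ref{3.4} and \eqref{basic} give the inequalities in Theorem \ref{1.1}.2. In both cases, $\Delta (H)$ is non-empty and $\mathsf c (H)$ is finite.

Suppose that $d$ is a product of two or three distinct primes, and let $(x,y)$ be a pair for which $\mu$ is attained. One of $x$ and $y$ has at most one prime divisor. After interchanging them if necessary, we may suppose that $x \ne 1$ and that $y$ is $1$ or a prime power. Since $d$ is squarefree and $d \nmid x$, the pair is admitted in the definition of $\nu$. Thus $\mu = \nu$, which proves the last assertion of Theorem \ref{1.1}.2.

\medskip
\noindent
{\bf 2. The intervals.} Let $n \in [1, \delta]$, and let $x \in H$ have minimal norm subject to $\max \Delta (\mathsf L (x)) \ge n$. Proposition \ref{3.2}.1 forces $\max \Delta (\mathsf L (x)) = n$. Hence $\Delta (H) = [1, \delta]$. Likewise, if $n \in [2, \mathsf c (H)]$ and $x$ has minimal norm subject to $\mathsf c (x) \ge n$, then $\mathsf c (x) = n$ by Proposition \ref{3.2}.2. Hence $\Ca (H) = [2, \mathsf c (H)]$.

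\medskip
\noindent
{\bf 3. The length density.} Suppose that $a \mid b$. If $e=1$, then $\delta = \theta$, and $\{2, \delta+2\}$ is a set of lengths by Proposition \ref{3.3}. Thus $\LD (H) = 1/\delta$.

Let $e \ge 2$, and let $L = \mathsf L (r^ty)$ with $t \ge e$, $y \in R$, and $|L| \ge 2$. We set $k = \lceil t/(2e-1) \rceil$ and $l = \lfloor t/e \rfloor$, so that $[k,l] \subset L \subset [1,l]$ by \eqref{interval}. If $L = [k,l]$, then $|L|-1 = \max L - \min L$. Otherwise, $|L|-1 \ge l-k+1$. Since $(2e-1)(k-1) < t \le el+e-1$, we then get
\[
(2e-1)(|L|-1) > (2e-1)l - (el+e-1) = (e-1)(l-1) \ge (e-1)(\max L - \min L) \,.
\]
Therefore $\LD (H) \ge (e-1)/(2e-1)$.

For $M_{196,2548}$ we have $f=13$, $r=14$, and $e=2$. Both $2$ and $7$ have order $12$ modulo $13$, whence $\theta = 12$ and $\delta = \lceil 11/3 \rceil = 4$. Finally, let $n \ge 2$, let $f = 2^n-1$, and let $q$ be an odd prime with $2q \equiv 1 \bmod f$. Then $2$ and $q$ have order $n$ modulo $f$. For $a = (2q)^2$ and $b=af$ we obtain $e=2$ and $\theta = n$. Thus $\delta = \lceil (n-1)/3 \rceil$ is unbounded, while $\LD (H) \ge 1/3$.
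\end{proof}

The following examples illustrate the two statements of Theorem \ref{1.1} and the limits of the second one.

\begin{examples} \label{3.5}~

\smallskip
1. (Small moduli) For $H = M_{6,30}$ we have $f=5$, $e=1$, and $\theta=4$. Hence $\Delta (H) = [1,4]$ and $\Ca (H) = [2,6]$.

For $H = M_{66,78}$ we have $d=6$ and $f=13$. Since $2$ is a primitive root modulo $13$ and $3 \equiv 2^4$, we have $2^i3^j \equiv 1 \bmod 13$ if and only if $12 \mid i+4j$. Thus $\mu = 3$, attained by the pair $(3^3,1)$, and $\zeta=4$, attained by $2^43^2$. Hence $\Delta (H) = [1,3]$ and $\Ca (H) = [2,5]$.

\smallskip
2. (All intervals occur) Let $n \ge 2$, and let $f$ and $q$ be as in Step 3 of the above proof. For $H = M_{2q,2qf}$ we have $e=1$ and $\theta=n$, whence $\Delta (H) = [1,n]$. For $H = M_{6,6}$ we have $\Delta (H) = \{1\}$.

\smallskip
3. (Independent prime divisors) Let $d = p_1^{\alpha_1} \cdot \ldots \cdot p_s^{\alpha_s}$ with distinct primes $p_i$, and let $n_i$ be the order of $p_i$ modulo $f$. Suppose that the subgroup of $(\Z/f\Z)^{\times}$ generated by $p_1, \ldots, p_s$ has order $n_1 \cdot \ldots \cdot n_s$, and that the integers $m_i = \lceil n_i/\alpha_i \rceil$ are not all equal. If $x,y \in F_0$ are coprime and congruent modulo $f$, then $n_i$ divides $\mathsf v_{p_i}(x)$ and $\mathsf v_{p_i}(y)$ for all $i$. Therefore
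\[
\mu = \nu = \min \{m_1, \ldots, m_s\} < \max \{m_1, \ldots, m_s\} \le \zeta \,.
\]
In particular, $a \nmid b$, and Theorem \ref{1.1}.2 gives $\delta = \mathsf c (H)-2 = \min \{m_1, \ldots, m_s\}$.

\smallskip
4. (The lower bound need not be attained) Let $k \ge 3$, $f = 2^k$, and $n = 2^{k-2}$, and let $q \ne 5$ be a prime with $5q \equiv -1 \bmod f$. Consider the monoid $H = M_{a,b}$ with $d=5q$ and $b=df$. We have $5^iq^j \equiv 1 \bmod f$ if and only if $j$ is even and $i \equiv j \bmod n$. Thus $\zeta=2$, and the lower bound in Theorem \ref{1.1}.2 equals $1$. The only factorizations of $d^{n+4}$ are $(d^2)^{n/2+2}$ and $(5^2q^{n+2})(5^{n+2}q^2)$, whence $\delta \ge n/2$.
\end{examples}

\end{document}
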